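\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Complete neuromorphometric characterization with a single shape functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shape functionals of a dilating neuron are known empirically to separate two
classes of ganglion cells. We prove that one of these functionals identifies
the individual cell. A traced neuron is modelled as a union of equal balls
centred at nodes in general position. In three dimensions, if the cell encloses
no cavity, its multi scale fractal dimension curve determines it up to
similarity, although the scale, the thickness and the number of nodes are
unknown. Almost every set of nodes is determined even among all compact sets.
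For nodes with random tracing errors, polynomially many values of the dilated
volume, each with logarithmically many digits, fix all positions to within a
small error. In the plane we describe exactly which thin cells share a curve,
and we show that the area curve of any finite set determines its connectivity
curve. The work is analytical and no experiments are reported.
\end{abstract}

\maketitle

\section{Introduction}

The form of a natural object constrains what it can do, and comparing forms
usually begins by reducing each one to a few measurements. Such a reduction may
discard the very differences that matter. A measurement is called
\emph{complete} on a family of shapes if it discards nothing except position,
orientation, handedness and, when desired, size. Only a complete measurement is
sure to retain every distinction between classes that have yet to be defined.

Neurons are a case in point. A dendritic arbor decides which contacts a cell can
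make and how their signals are combined, and catalogues of cell types depend on
its geometry. The arbor is commonly recorded as a list of nodes traced along the
branches, and the descriptors are computed from this list.

Integral geometry supplies one family of descriptors~\cite{MDR}. Barbosa, Costa
and Bernardes~\cite{BCB} followed the area, perimeter and connectivity of a cell
image under dilation, together with the multi scale fractal
dimension~\cite{Costa}. They found that features of these curves separate alpha
from beta cells of the cat retina, with the connectivity performing best. The
method was later applied to cultured neurons~\cite{EPJB}, and descriptors based
on persistent homology have since become widespread~\cite{Kanari}. These studies
establish discrimination on particular data.

Completeness has been proved for other measurements. The distribution of Euler
curves over all directions determines a generic simplicial complex up to an
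orthogonal map~\cite{CMT}, which is the basis of a recent descriptor for
biological images~\cite{Yang}. The distribution of all pairwise distances
determines a generic finite set~\cite{BK}, and related invariants identify
generic polygons~\cite{OHara}. Less is known about dilation. The persistence
barcodes of a dilating point set can stay constant under continuous
deformations~\cite{SK,Beers}, and Beers \emph{et al.}~\cite{Beers} characterize
when they determine a generic set locally. The closest result to ours is that of
Edelsbrunner, Heiss, Kurlin, Smith and Wintraecken~\cite{EHKSW}. They observe
that the volume covered by growing balls fails to separate some crystals. They
therefore add the volumes covered exactly $k$ times, for every $k$, and prove
that this infinite sequence of curves separates generic periodic sets.

Here we show that, for finite sets in space, the plain dilated volume suffices.
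To our knowledge this has not been published before. The overall plan, finding
simplices at the singular radii and gluing them together, is that of
Ref.~\cite{EHKSW}. With a single curve most simplices leave no trace, and we
recover those that do from the analytic form of the singularities. This also
lets us treat solid cells of unknown thickness, compare a set of nodes with
arbitrary compact sets, and bound the effect of errors in the curve.

We first derive an explicit formula for the fractal curve and explain how to
read it. We then give the identification theorems in space and in the plane, the
stability estimate, and examples that delimit the hypotheses.

\section{Methodology}

\subsection{Additive shape functionals}

Throughout, $d=2$ or $3$. For a nonempty compact set $K\subset\R^d$, let
$K_r=\{x:\dist(x,K)\le r\}$, and let $V_K(r)$ be the area or volume of $K_r$.
A \emph{cell} is a set $P_a$, where $P$ is a finite set of nodes and $a\ge0$ is
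the thickness. The nodes may follow a branch or fill a soma. Dilating the cell
gives $P_{a+r}$, so its volume curve is $V_P(a+r)$, and radii below $a$ cannot
be observed.

Put $s=r^2$, $v(s)=V_P(\sqrt s)$ and $q(x)=\dist(x,P)^2$. A \emph{Delaunay face}
$\sigma$ is the set of all nodes nearest to some point; we identify it with its
convex hull. Its Voronoi face $\Pi_\sigma$ is the convex polyhedron of points
having every node of $\sigma$ among their nearest nodes. Its dimension is
$d-\dim\sigma$. Let $c_\sigma$ be the centre and $t_\sigma$ the squared radius
of the smallest sphere through the nodes of $\sigma$. Then $c_\sigma$ lies in
the affine hull of $\Pi_\sigma$, and
\begin{equation}
q(x)=t_\sigma+|x-c_\sigma|^2\qquad(x\in\Pi_\sigma).
\end{equation}
We call the numbers $t_\sigma$ \emph{critical values}. An edge $e$ of length
$\ell_e$ has $t_e=\ell_e^2/4$.

If $\sigma$ is a facet of $\tau$, then $\Pi_\tau$ is a facet of $\Pi_\sigma$.
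Writing $\nu$ for its outward unit normal, we have
$c_\tau-c_\sigma=h_{\sigma\tau}\nu$ with
$h_{\sigma\tau}^2=t_\tau-t_\sigma$. The number $h_{\sigma\tau}$ is positive when
$c_\tau$ and $\tau$ lie on the same side of $\sigma$, so it depends only on the
shape of $\tau$.

Let $F_\sigma(s)$ be the measure of $\Pi_\sigma\cap\{q\le s\}$ in dimension
$d-\dim\sigma\ge1$. When $\Pi_\sigma$ has dimension at least two, the divergence
theorem for the field $x-c_\sigma$ on this set gives, for noncritical $s$,
\begin{equation}\label{rec}
(d-\dim\sigma)F_\sigma-2(s-t_\sigma)F_\sigma'=\sum_\tau h_{\sigma\tau}F_\tau .
\end{equation}
The sum runs over the faces $\tau$ that have $\sigma$ as a facet. The derivative
term is the flux through the spherical part of the boundary.

The letter $f$ will denote a Delaunay face of dimension $d-1$, so that $\Pi_f$
is a segment, ray or line. If $n_f(s)$ counts the points of $\Pi_f$ at which
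$q=s$, then
\begin{equation}\label{line}
F_f'(s)=\frac{n_f(s)}{2\sqrt{s-t_f}},
\end{equation}
where terms with $n_f=0$ are read as zero. Equations~\eqref{rec} and
\eqref{line} hold for every finite set. They show that $v$ is smooth between
critical values.

We say that $P$ is in \emph{general position} if it has at least $d+1$ nodes, no
$d+1$ of them lie on a hyperplane, and the numbers $t_\sigma$ are distinct for
all subsets $\sigma$ of $2$ to $d+1$ nodes. Each $t_\sigma$ is a rational
function that depends on every node of $\sigma$. Hence general position fails
only on the zero set of a nonzero polynomial. In general position the Delaunay
faces triangulate the convex hull, and each edge is identified by its length.

\subsection{Multi scale fractal dimension}

The multi scale fractal dimension of $K$ is
\begin{equation}
D_K(r)=d-\frac{rV_K'(r)}{V_K(r)} .
\end{equation}
It is defined almost everywhere, since $V_K$ is locally absolutely continuous
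for $r>0$~\cite{Stacho}. We say that the curves of $K$ and $L$ \emph{match} if
$D_K(r)=D_L(\lambda r)$ for some $\lambda>0$ and almost every $r>0$. Similar
sets have matching curves. Conversely, suppose the curves match, and rescale $L$
so that $\lambda=1$. Integration shows that $V_K/V_L$ is constant, and the limit
$r\to\infty$ shows that the constant is one. In the proofs we may therefore
replace matching by
\begin{equation}\label{equal}
V_K(r)=V_L(r)\qquad(r>0).
\end{equation}

Summing Eq.~\eqref{rec} over the nodes gives
\begin{equation}\label{G}
G(s):=d\,v(s)-2sv'(s)=\sum_e\ell_eF_e(s).
\end{equation}
The left side is the product $V_PD_P$. This identity is the case of a uniform
expansion in Csik\'os's formula for the volume of moving balls~\cite{Csikos}.

For $d=2$ we differentiate Eq.~\eqref{G} once and use Eq.~\eqref{line}. For
$d=3$, differentiating Eq.~\eqref{rec} for an edge gives
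$-2(s-t_e)F_e''=\sum_fh_{ef}F_f'$, which we insert in the second derivative of
Eq.~\eqref{G}. In both cases we obtain an algebraic function,
\begin{equation}\label{main}
G^{(d-1)}(s)=\sum_fn_f(s)\,\phi_f(s),\qquad
\phi_f(s)=\frac{\rho_f(s)}{\sqrt{s-t_f}},
\end{equation}
where
\begin{equation}\label{rho}
\rho_f=\frac{\ell_f}{2}\quad(d=2),\qquad
\rho_f(s)=-\frac14\sum_{e\subset f}\frac{\ell_eh_{ef}}{s-t_e}\quad(d=3).
\end{equation}

The terms of Eq.~\eqref{main} can be told apart by the following fact, which we
call \emph{independence}. Suppose that a finite sum
$\sum_tR_t(s)(s-t)^{-1/2}$, with distinct $t$ and rational $R_t$, vanishes on an
interval to the right of all the $t$. Then every $R_t$ is zero. Indeed, analytic
continuation around one point $t$ changes the sign of that term and of no other.

\subsection{Reading the curve}

Let $P$ be in general position. The ends of $\Pi_f$ are the points $c_\tau$ of
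the one or two $d$-simplices $\tau$ containing $f$. Along $\Pi_f$ the function
$q$ increases with the distance from $c_f$. Consequently
\begin{equation}\label{count}
n_f(s)=2\gamma_f\,\mathbf 1[s>t_f]
-\sum_{\tau\supset f}\sgn(h_{f\tau})\,\mathbf 1[s>t_\tau],
\end{equation}
where $\gamma_f=1$ if all the $h_{f\tau}$ are positive, that is, if
$c_f\in\Pi_f$, and $\gamma_f=0$ otherwise. For large $s$, $n_f$ equals one on
facets of the convex hull and zero on all other faces. We call a Delaunay
$d$-simplex \emph{exterior} if $t_\tau>a^2$, which means that $c_\tau$ lies
outside $P_a$.

\begin{lemma}\label{read}
Let $P$ and $Q$ be in general position, with $V_P=V_Q$ on $(a,\infty)$. Then
their hull facets correspond bijectively by congruence, and so do their exterior
simplices.
\end{lemma}

\emph{Proof.} Take an interval of $s>a^2$ containing no critical value of either
set. Each $t$ equals $t_f$ for at most one face $f$ of each set. By
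independence, the curve determines the pair $(t_f,n_f\rho_f)$ whenever $n_f\ne0$
on the interval.

In the plane, $t_f$ gives the length of $f$. In space, $\rho_f$ has exactly
three poles, because the three $t_e$ are distinct and
$h_{ef}^2=t_f-t_e\ne0$. These poles give the three sides of $f$. In both cases
we learn the shape of $f$, hence $\rho_f$, and hence $n_f$.

Thus $P$ and $Q$ have the same functions $n_f$ on $s>a^2$, indexed by the shapes
of the faces. Their final values give the hull facets. By Eq.~\eqref{count}, a
number $u>a^2$ is the critical value of a $d$-simplex exactly when some $n_f$
jumps by $\pm1$ at $u$. The $d+1$ faces that jump there are the facets of that
simplex.

Finally, a simplex with distinct edge lengths is determined by the shapes of its
facets. For a tetrahedron, these shapes tell which two faces contain each edge,
and so assign the six lengths to the six pairs of vertices. \hfill$\square$

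\begin{lemma}\label{thick}
Let $P$ and $Q$ be in general position. If $V_P(a+r)=V_Q(b+r)$ for all large
$r$, then $a=b$.
\end{lemma}

\emph{Proof.} Put $g(r)=G(r^2)=dV_P-rV_P'$, so that $g^{(d)}=-rV_P^{(d+1)}$.
Expand Eq.~\eqref{main} at infinity and integrate. For large $r$, the function
$g$ is then a polynomial in $r$ of degree less than $d$, plus a convergent
series in $r^{-1},r^{-3},\dots$.

This series is not zero. Otherwise $G^{(d-1)}$ would be a rational multiple of
$s^{-1/2}$. That contradicts independence, since the hull facets contribute
nonzero terms with $t_f>0$. Therefore
\begin{equation}
V_P^{(d+1)}(r)=\kappa\,r^{-k}\bigl(1+O(r^{-2})\bigr)
\end{equation}
for some $\kappa\ne0$ and $k\ge1$, and likewise for $Q$. Substitute $a+r$ and
$b+r$. The leading terms show that $\kappa$ and $k$ are the same for both sets,
and the terms in $r^{-k-1}$ give $a=b$. \hfill$\square$

\section{Results}

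We begin with the relation between the three planar functionals of
Ref.~\cite{BCB}. Let $P\subset\R^2$ be any finite set, for instance the pixel
centres of an image, and let $r^2$ be noncritical. The perimeter of $P_r$ is
$U=V_P'$. Its boundary consists of arcs of radius $r$, and has $n_e(r^2)$
reentrant corners on each Voronoi edge $\Pi_e$. At such a corner the tangent
turns back through the angle $2\arcsin(\ell_e/2r)$. The Gauss--Bonnet formula
gives the connectivity as
\begin{equation}\label{chi}
2\pi\chi(P_r)=\frac{U(r)}{r}-2\sum_en_e(r^2)\arcsin\frac{\ell_e}{2r}.
\end{equation}
By independence and Eq.~\eqref{main}, the area curve determines the sum of the
$n_e$ over the edges of each length. \emph{Hence the area curve of every finite
planar set determines its perimeter and connectivity curves at all noncritical
radii.}

The converse fails on an open set of configurations, in either dimension.
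Suppose that $p_j$ lies in the open ball with diameter $p_ip_k$ whenever
$i<j<k$, as happens for nodes ordered along a nearly straight branch. A
subfamily of the balls of radius $r$ then has a common point exactly when its
first and last members meet. In the inclusion--exclusion formula for $\chi$, the
subfamilies with first member $i$ and last member $k>i+1$ cancel. For $n$ nodes
this leaves
\begin{equation}
\chi(P_r)=n-\#\{i:|p_{i+1}-p_i|\le2r\},
\end{equation}
which does not change when the branch bends. Smith and Kurlin~\cite{SK} use
similar families for persistence. So, with exact curves, the area is strictly
more informative than the connectivity.

Our main result says that in space the volume loses nothing.

\begin{theorem}\label{space}
Let $P,Q\subset\R^3$ be in general position, with any numbers of nodes, and let
$a,b\ge0$. Suppose that $\R^3\setminus P_a$ is connected. Then the fractal
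curves of the cells $P_a$ and $Q_b$ match if and only if the cells are similar.
\end{theorem}

\emph{Proof.} Suppose the curves match, and rescale so that Eq.~\eqref{equal}
holds. Lemma~\ref{thick} gives $a=b$, and Lemma~\ref{read} pairs the hull facets
and the exterior tetrahedra of the two sets. We rebuild the cell from the
outside.

\emph{The hull.} Two hull facets are adjacent exactly when they share a side
length. The two hulls therefore have isomorphic graphs of adjacent facets. These
graphs are planar and $3$-connected by Steinitz's theorem, so they embed
uniquely in the sphere~\cite{Whitney32}. The hulls are thus combinatorially
equivalent, and corresponding edges have equal lengths. Cauchy's theorem states
that combinatorially equivalent convex polytopes in $\R^3$ with congruent
corresponding facets are congruent~\cite{Alexandrov}. After an isometry we may
assume that the two hulls coincide.

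\emph{The exterior tetrahedra.} The Delaunay faces whose Voronoi faces meet
$\{q\le a^2\}$ form a subcomplex $\mathcal A$, which is homotopy equivalent to
$P_a$~\cite{Edels}. By Alexander duality, the complement of $\mathcal A$ is
connected. The exterior tetrahedra are exactly those not in $\mathcal A$. Join
an interior point of one of them to the outside of the hull by a path that
avoids $\mathcal A$, and perturb the path to avoid all Delaunay edges. This
shows that every exterior tetrahedron can be reached from a hull facet through a
chain of exterior tetrahedra, consecutive ones sharing a triangle.

We claim that each exterior tetrahedron $\tau$ of $P$ coincides with its partner
$\tau'$ in $Q$, and argue along such a chain. Let $f$ be the face through which
the chain enters $\tau$. It is a hull facet or a face of a tetrahedron already
shown to be common to both sets. So $f$ is a triangle of $Q$, and by general
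position it is the only one of its shape. It is therefore a face of $\tau'$.
Both $\tau$ and $\tau'$ lie on the same side of $f$, namely inside the hull or
opposite the previous tetrahedron. They are congruent, and the congruence fixes
the vertices of $f$ because its sides are distinct. Hence $\tau=\tau'$.

\emph{The cell.} Let $S$ consist of the hull vertices and the vertices of the
exterior tetrahedra. We have shown that $S$ is the same for $P$ and $Q$. A node
$p$ nearest to a point outside $P_a$ belongs to $S$. Indeed, either $\Pi_p$ is
unbounded and $p$ is a hull vertex, or the convex function $q$ attains its
maximum over $\Pi_p$ at a vertex $c_\tau$, and then $t_\tau>a^2$.

Thus $\dist(\cdot,P)=\dist(\cdot,S)$ on the closure of $\R^3\setminus P_a$. It
follows that $\R^3\setminus P_a$ is both open and closed in $\R^3\setminus S_a$.
Being connected, it is the unbounded component of $\R^3\setminus S_a$.

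In the same way, $\R^3\setminus Q_a$ is a union of components of
$\R^3\setminus S_a$, including the unbounded one. If it included a bounded
component, $\dist(\cdot,Q)$ would have a local maximum there. Since the squared
distance is strictly convex on each Voronoi face, this maximum would be the
centre $c_\tau$ of an exterior tetrahedron of $Q$. But $\tau$ is also an
exterior tetrahedron of $P$, so $c_\tau$ lies in the unbounded component. This
contradiction shows that $P_a=Q_a$. \hfill$\square$

The hypothesis on cavities is automatic when $a=0$. The proof is unaffected by
adding a constant to the volume, so equal surface area curves also force the
cells to be congruent.

The theorem settles the classification question for these cells. Any assignment
of cells to classes that is invariant under similarities is a function of the
fractal curve, whatever the number of classes and subclasses. With exact data,
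no other invariant descriptor can separate them better.

In the plane some information is lost, and we can say exactly what. Call a
Delaunay edge a \emph{chord} if it joins two hull vertices and is not a hull
edge. Cut the triangulation along its chords. Glue the pieces back together,
keeping them on opposite sides of each chord, but allowing the two ends of any
chord to be exchanged. If the result is a convex polygon, we call its set of
nodes a \emph{reassembly} of $P$.

\begin{theorem}\label{plane}
Let $P\subset\R^2$ be in general position with $k$ chords. Let $a\ge0$ be
smaller than the circumradius of every Delaunay triangle, as is the case if no
three discs of $P_a$ have a common point. Every reassembly $P'$ satisfies
$V_{P'}=V_P$. Conversely, if $Q$ is in general position and the curves of $P_a$
and $Q_b$ match, then $Q_b$ is similar to $P'_a$ for some reassembly $P'$.

At most $2^k$ similarity classes of such cells therefore share the curve, and
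the cell is determined if there is no chord. For every $n\ge4$ there are sets of
$n$ nodes with $k=n-3$ that have $2^k$ noncongruent reassemblies.
\end{theorem}

\emph{Proof.} A triangulation of a convex polygon is the Delaunay triangulation
if the two angles opposite each interior edge sum to less than $\pi$. Reassembly
preserves these angles, so $P$ and $P'$ have congruent Delaunay triangles. By
Eqs.~\eqref{main} and \eqref{count}, they have the same $G'$. Since $G$ is
continuous and vanishes near zero, they have the same $G$. By Eq.~\eqref{G}, the
difference of their areas is then a constant multiple of $s$. Both areas are
asymptotic to $\pi s$, so the difference is zero.

For the converse, rescale and apply Lemmas~\ref{thick} and~\ref{read}. Every
triangle of $P$ is exterior. Hence each side of an exterior triangle of $Q$ is a
hull edge or a side of a second exterior triangle, because this holds in $P$ and
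lengths identify edges. So every triangle of $Q$ is exterior too.

The bijection of edges by length now takes triangles to triangles. Triangles
generate the cycle space of either graph, so the bijection preserves cycles.
Whitney's theorem~\cite{Whitney33} states that a cycle-preserving bijection
between the edges of two $2$-connected graphs arises from a sequence of twists.
A twist cuts the graph at a separating pair of vertices and glues it back with
the two vertices exchanged. In a triangulated disc the separating pairs are the
ends of chords, and a twist gives a triangulated disc with the same triangles
and chords. Each of the $2^k$ ways of gluing has at most one realization in the
plane, up to congruence. Thus $Q$ is congruent to a reassembly.

For a triangulated polygon inscribed in a circle, a twist reflects one side of a
chord in a diameter. All gluings then give strictly convex polygons. This
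remains true for the Delaunay triangulation of a small perturbation into general
position, in which all $n-3$ diagonals are chords. Different gluings are not
congruent, because the edge lengths show which sides meet at each end of each
chord. \hfill$\square$

By Eq.~\eqref{chi}, reassemblies also share their perimeter and connectivity
curves. No feature of these functionals can remove the planar ambiguity.

So far both sets have been in general position. For almost every set of nodes,
no assumption on the competitor is needed. The argument is a dimension count of
the kind used in unlabelled rigidity~\cite{GTT}.

\begin{theorem}\label{all}
For each $n\ge d+1$ there is a nonzero polynomial $\Delta$ in the coordinates of
$n$ nodes with the following property. Suppose that $\Delta(P)\ne0$, and that
$K\subset\R^d$ is any compact set whose curve matches that of $P$. Then $K$ is
similar to $P$ if $d=3$, and to a reassembly of $P$ if $d=2$.
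\end{theorem}

\emph{Proof.} Take $P$ in general position and rescale so that $V_K=V_P$. For
small $r$, $V_P(r)$ is $n$ times the volume of one ball. Hence $K$ has exactly
$n$ points, and Eq.~\eqref{main} applies to it.

Each Delaunay edge $e$ of $P$ lies in some face $f$, and $n_f\ne0$ on some
interval. By independence, $t_e$ also occurs in Eq.~\eqref{main} for $K$, as a
branch point if $d=2$ and as a pole of a coefficient if $d=3$. So every Delaunay
edge length of $P$ is a distance between two points of $K$.

Every labelled configuration is congruent to one in the linear space $X$ in
which, for $i\le d$, the $i$th node lies in the span of the first $i-1$ axes.
The configurations in $X$ that are not in general position form a semialgebraic
set $Z$ with $\dim Z<\dim X$. Say that $P\in X\setminus Z$ is related to
$K\in Z$ if every Delaunay edge length of $P$ is a distance in $K$. This
relation is semialgebraic.

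Each $K$ is related to finitely many $P$. There are finitely many labelled
triangulations and finitely many ways of assigning distances of $K$ to their
edges. Each choice fixes $P$ up to congruence, by gluing simplices along facets,
and so leaves finitely many positions in $X$. The set of $P$ related to some
$K\in Z$ is therefore semialgebraic of dimension at most $\dim Z$~\cite{BCR}.

The congruent copies of this set and of $Z$ form a semialgebraic subset of
$\R^{dn}$ of lower dimension. It lies in the zero set of a nonzero polynomial
$\Delta$. If $\Delta(P)\ne0$, then both $P$ and $K$ are in general position, and
Theorem~\ref{space} or~\ref{plane} applies. \hfill$\square$

We next show that the information is not confined to remote digits of the curve.
A set of at least four nodes in the unit ball of $\R^3$ has \emph{margin} $\eta$
if two conditions hold. Every four nodes span a volume of at least $\eta$. The
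numbers $t_\sigma$ of all subsets of two, three or four nodes lie in
$[\eta,1/\eta]$ and differ pairwise by at least $\eta$. Such a set has at most
$2\eta^{-2}$ nodes and at most $2\eta^{-2}$ of these subsets. It also has every
smaller margin.

\begin{theorem}\label{stable}
There are absolute constants $C$ and $\eta_0>0$ such that the following holds
for $\eta\le\eta_0$. Let $P$ and $Q$ have margin $\eta$, and suppose that
$|V_P(r)-V_Q(r)|\le\eta^C$ at every multiple $r$ of $\eta^C$ in $[0,1/\eta]$.
Then, after an isometry, the nodes of $P$ and $Q$ can be paired so that partners
are within distance $\eta$.
\end{theorem}

\emph{Proof.} For $n$ nodes we have $0\le V'\le4\pi nr^2$. Hence
$w=v_P-v_Q$ satisfies $|w|\le\varepsilon:=\eta^{C-5}$ on $(0,2/\eta]$. Let
$m\le\eta$ be a power of $\eta$, to be fixed in the last step. We write $M$ for
any quantity bounded by an absolute power of $1/m$.

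By Eqs.~\eqref{main} and \eqref{count},
\begin{equation}\label{jumps}
G''(s)=\sum_{t_\sigma<s}j_\sigma(s),\qquad
j_f=2\gamma_f\phi_f,\qquad
j_\tau=-\sum_{f\subset\tau}\sgn(h_{f\tau})\,\phi_f ,
\end{equation}
where $\sigma$ runs over Delaunay triangles and tetrahedra. Each $j_\sigma$ is
analytic for $\operatorname{Re}s>t_\sigma$. It and its derivative are bounded by
$M$ for $\operatorname{Re}s\ge t_\sigma+m/40$.

\emph{Isolating one jump.} Fix a Delaunay tetrahedron $\tau$ of $P$ and put
$u=t_\tau$. The window $|s-u|<m/2$ contains no other critical value of $P$, and
at most one critical value of $Q$. So one of the intervals
$[u-0.4m,\,u-0.35m]$ and $[u-0.15m,\,u-0.1m]$ is at distance at least $m/20$
from all critical values of both sets. Call it $I_-$. Choose $I_+$ in the same
way from the mirror images of these intervals about $u$.

Near $I_\pm$ the function $H=G_P''-G_Q''$ equals $-w''-2sw'''$ and satisfies
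$|H'|\le M$. Average $H$ against a smooth bump of integral one and width
$\delta\le m/100$, and integrate by parts. This gives
$|H|\le M(\delta+\varepsilon\delta^{-3})$ on $I_\pm$. For $C$ large we may take
$\delta=\varepsilon^{1/4}$, so that $|H|\le M\varepsilon^{1/4}$ there.

Let $H_-$ be the analytic continuation of $H$ from $I_-$. By Eq.~\eqref{jumps},
it is bounded by $M$ on the half-plane $\operatorname{Re}s>\min I_--m/40$. We
use the two-constants theorem~\cite{Ransford}: an analytic function bounded by
$B$ on a domain and by $B_0\le B$ on part of its boundary is bounded by
$B_0^{\beta}B^{1-\beta}$, where $\beta$ is the harmonic measure of that part.
Apply it to the half-plane slit along $I_-$. Up to translation and scale there
are only four arrangements of $I_\pm$, so on $I_+$ the harmonic measure of $I_-$
is bounded below by an absolute constant. Thus $|H_-|\le M\varepsilon^{\alpha}$
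on $I_+$, for an absolute $\alpha\in(0,1/4]$.

On $I_+$ we have $H-H_-=j_\tau-j'$. Here $j'$ is the jump function of the
triangle or tetrahedron of $Q$ whose critical value lies between $I_-$ and
$I_+$, and $j'=0$ if there is none. Therefore
\begin{equation}\label{close}
\sup_{I_+}|j_\tau-j'|\le M\varepsilon^{\alpha}.
\end{equation}

\emph{Recognizing the tetrahedron.} Call two tetrahedra $m$-close if an isometry
takes the vertices of one to within less than $m$ of those of the other. Let
$\omega(m)$ be the infimum of $\sup_I|j_\tau-j'|$ over the following data. The
tetrahedron $\tau$ has margin $m$. The function $j'$ is zero, or $2\phi_f$ for a
face $f$ of a tetrahedron of margin $m$, or $j_{\tau'}$ for a tetrahedron
$\tau'$ of margin $m$ that is not $m$-close to $\tau$. The interval
$I\subset[0,2/m]$ has length $m/20$, and lies at least $m/20$ to the right of
the critical values of the simplices defining $j_\tau$ and $j'$.

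These data involve at most eight points and range over a compact set. The
supremum depends continuously on them, since the margin keeps each $h_{f\tau}$
away from zero. It never vanishes. Indeed, if $j_\tau=j'$ on $I$, independence
forces $j'$ to have the same four branch points, and coefficients with the same
poles. As in Lemma~\ref{read}, $j'$ then comes from a tetrahedron congruent to
$\tau$.

Hence $\omega(m)>0$ for small $m$. The function $\omega$ is semialgebraic, and a
positive semialgebraic function of one variable is bounded below near zero by a
power of the variable~\cite{BCR}. So $\omega(m)\ge m^{C_1}$ with $C_1$ absolute.
If $\varepsilon$ is below a large enough absolute power of $m$, then
Eq.~\eqref{close} shows that $\tau$ is $m$-close to a Delaunay tetrahedron
$\tau'$ of $Q$, by an isometry $g_\tau$. The same holds with $P$ and $Q$
exchanged.

\emph{Gluing.} Edge lengths within one set differ by at least $\eta$, while
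corresponding edges of $\tau$ and $\tau'$ differ by at most $2m$. For
$m<\eta/4$, edges therefore have unique partners and $\tau\mapsto\tau'$ is a
bijection. If $\tau_1$ and $\tau_2$ share a face $f$, then $\tau_1'$ and
$\tau_2'$ share a face $f'$, with the same pairing of its vertices. So
$g_{\tau_1}$ and $g_{\tau_2}$ agree to within $2m$ at the vertices of $f$.

The area of $f$ and the heights of the tetrahedra are at least a constant times
$\eta$. Hence the two isometries agree to within $m\eta^{-C_2}$ on the unit
ball, either directly or after one is composed with the reflection in the plane
of $f$. Here $C_2$ is absolute. Take $m=\eta^{C_2+4}$. The second alternative is
then impossible, because it would put $\tau_1'$ and $\tau_2'$ on the same side
of $f'$.

Any two Delaunay tetrahedra are joined by a chain of at most $2\eta^{-2}$ of
them, and the discrepancies add along the chain. So one isometry takes every
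$\tau$ to within $m+2\eta^2<\eta$ of $\tau'$, vertex by vertex. The nodes of
each set are at least $2\sqrt\eta$ apart, so this pairing of nodes is a
bijection. It remains only to choose $C$ large enough for this $m$.
\hfill$\square$

Random tracing errors supply the margin. Start with \emph{any} $n\ge4$ points in
the ball of radius $1/2$, and displace them independently and uniformly within
balls of radius $\xi\le1/2$. Each $t_\sigma$ is a quotient $N_\sigma/E_\sigma$
of polynomials bounded on the unit ball, with $E_\sigma$ a Gram determinant. If
the margin $\eta$ fails, one of $O(n^8)$ polynomials has absolute value
$O(\eta)$. These polynomials are the volume determinants, the squared distances,
the $E_\sigma$, and the differences $N_\sigma E_{\sigma'}-N_{\sigma'}E_\sigma$.

They are nonzero, they are of finitely many types, and each involves at most
eight nodes. On a bounded region, the set where such a polynomial is $O(\eta)$
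has measure $O(\eta^{\beta})$ for an absolute $\beta>0$~\cite{CW}. The joint
density of at most eight nodes is $O(\xi^{-24})$. The probability of failure is
therefore $O(n^8\xi^{-24}\eta^{\beta})$.

Consequently, for $0<\theta<1$, the traced set has margin
$(\xi\theta/n)^{C'}$ with probability at least $1-\theta$, where $C'$ is
absolute. Theorem~\ref{stable} then identifies it, to within this margin and
among all sets of this margin, from a number of volume measurements polynomial
in $n/(\xi\theta)$. Each measurement needs $O(\log(n/(\xi\theta)))$ digits.

Two examples show that the hypotheses of Theorem~\ref{space} cannot simply be
dropped. For collinear nodes in space, Eq.~\eqref{G} reads
$G=\pi\sum_e\ell_e\max(s-t_e,0)$, so permuting the gaps leaves the curve
unchanged. Some form of general position is thus necessary.

For unequal radii, take a unit ball centred at the origin with two balls of
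small radius $\epsilon$ centred on its surface. Let $x$ lie outside the dilated
unit ball and inside the dilated small ball about $p$. Then
$|x-p|<|x|-1+\epsilon$. Squaring shows that the angle $\vartheta$ between $x$
and $p$ satisfies $1-\cos\vartheta<\epsilon$. Each protrusion therefore stays in
a fixed cone at all radii. As long as the two cones are disjoint, the curve does
not depend on the angle between the small balls.

\section{Conclusions}

Dilation functionals were introduced into neuromorphometry as empirical aids for
separating classes of cells. We have shown that one of them, the volume, or
equivalently the multi scale fractal dimension, is a complete similarity
invariant of spatial cells in general position without cavities. Almost every
set of nodes is determined among all compact sets, and the inversion for nodes
is stable with polynomial bounds. For thin planar cells the only ambiguity is
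reassembly along chords, and neither perimeter nor connectivity can resolve it.

The results have definite limits. They concern exact Euclidean dilations and
whole curves or fine samples of them, and they make no claim about pixel counts
or about the twelve summary features of Ref.~\cite{BCB}. Pixel centres are not
in general position, so Eq.~\eqref{chi} applies to them but the identification
theorems do not. What is recovered is the cell as a set, without the links
between its nodes. We have not estimated the exponent in Theorem~\ref{stable},
and we do not claim that the inversion is practical at present imaging
precision. The connectivity may well remain the more convenient feature on
coarse data, although the information it carries is already present in the area.
Natural next steps are to find that exponent and to describe the ambiguities for
cells of varying thickness.

\end{document}
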